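# Memory Limits for Detecting and Localizing Mean and Covariance Changes in High Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Procedures with optimality guarantees for high-dimensional changepoints store either raw observations or full running moments. We ask how much of this storage is necessary. For one-pass algorithms with $m$ bits of memory, we determine the optimal detection delay when both the mean and the covariance may change. We also determine the optimal localization error for mean changes, and for covariance or joint changes whose localization error exceeds the dimension. The bounds match up to constants after a polylogarithmic enlargement of $m$.

Detection and localization obey different laws. For a weak change in $d$ parameters and $m\le d$, the delay decays as $m^{-1/2}$ and the localization error as $m^{-3/4}$. Memory of order $d$ gives the best possible delay, whereas the best possible localization requires $d^{3/2}$. Monitoring the mean and covariance together can reduce the localization error by a power of the dimension.

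## 1 Introduction

Sensor networks, trading systems and production lines often produce data faster than they can be stored. A structural break must then be detected and dated from a small running summary. Let $x_1,\dots,x_n$ be independent vectors in $\mathbb R^p$, and consider

$$
\mathbb H_0:\ (\mathbb Ex_t,\operatorname{cov}x_t)=(\mu_0,\Sigma_0)\ \text{for all }t
\quad\text{versus}\quad
\mathbb H_1:\ (\mathbb Ex_t,\operatorname{cov}x_t)=\begin{cases}(\mu_0,\Sigma_0),&t\le\tau,\\(\mu_1,\Sigma_1),&t>\tau.\end{cases}
$$

All parameters are unknown. Put $\delta=\mu_1-\mu_0$ and $\Delta=\Sigma_1-\Sigma_0$. For $a,b\ge0$, not both zero, let $\mathcal C(a,b)$ be the class of changes with $\|\delta\|^2\ge a$ and $\|\Delta\|_F^2\ge b$.

An *$m$-bit algorithm* keeps a state $W_t=f_t(W_{t-1},x_t,\text{seed})\in\{0,1\}^m$. The maps $f_t$ are arbitrary measurable functions, and the random seed is independent of the data. A *detector* uses one bit as an alarm that is never switched off, and $T$ denotes its alarm time. An *estimator* computes $\hat\tau$ from $W_n$ and the seed. Our lower bounds do not charge for the seed, the clock or computation.

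### 1.1 Limitations of Existing Approaches

Cui, Pan, Wang and Zou (2025) combine a mean statistic with a covariance statistic and obtain a consistent test and an estimator with error $o_p(n)$. They pose a low-memory online version as an open problem. Luo et al. (2026) obtain optimal localization rates for joint moment changes measured in operator norm. Minimax testing rates are given by Liu, Gao and Samworth (2021) for means and by Moen (2024) for covariances. All these results assume that the sample is stored.

The online procedures of Chen, Wang and Samworth (2022) and Moen (2025) need little storage as a function of time. They still keep at least $p$ numbers for a mean and, in Moen's covariance detector, $p^2$ numbers. Xie and Seversky (2016) and Cao et al. (2019) reduce the dimension by sketching, but do not show that this is the best use of the memory.

Memory lower bounds are known for testing discrete distributions (Diakonikolas et al., 2019) and for detecting sparse planted structure (Dagan and Shamir, 2018; Garg et al., 2026). These works concern identically distributed streams, where there is no location to estimate. We know of no earlier memory lower bound for changepoint localization, and no matching tradeoff for dense covariance changes.

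### 1.2 Contributions of this Paper

- **Localization.** We prove a lower bound for all one-pass estimators and construct an estimator that attains it (Theorems 3 and 4). For a weak change of squared size $\kappa$ in $d\ge m$ parameters, the optimal error is $d/(\kappa m^{3/4})$. This is the main result.
- **Joint detection.** We find the optimal delay as a function of $(p,a,b,m)$ and the false alarm level (Theorems 1 and 2). One detector attains it without knowing $a$ or $b$. For covariance changes there is a phase transition between storing sketches and storing raw observations.

The mean component of the delay has the form familiar from communication-constrained testing (Acharya, Canonne and Tyagi, 2020; Szabó, Vuursteen and van Zanten, 2023). We use it as an ingredient. The novelty lies in the covariance component and in localization.

Section 2 treats detection and Section 3 localization. Section 4 illustrates the rates, and Section 5 states what remains open. The proofs are in the Supplementary Material.

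*Notations.* Put

$$d_1=p,\quad d_2=p^2,\qquad v_1=a/p,\quad v_2=b/p^2,\qquad m_i=\min(m,d_i).$$

For a false alarm level $\alpha$, put $L_w=\log\{en/(\alpha w)\}$ and $\Lambda=\log(enp/\alpha)$. We write $I$, $\mathrm{KL}$ and $\mathrm{TV}$ for mutual information, Kullback–Leibler divergence and total variation, and set $1/0=\infty$. Positive constants $c$ and $C$ depend only on the constant $K$ below and may change from line to line.

## 2 Simultaneous Changepoint Detection

### 2.1 Proposed Detector via Sketches and Buffers

**Assumption 1.** In regime $j\in\{0,1\}$, $x_t=\mu_j+\Gamma_je_t$, where $\Gamma_j$ is $p\times p$, $\|\Gamma_j\|_{\rm op}\le1$ and $\|\mu_j\|\le np$. The entries $e_{tk}$ are independent with mean zero and variance one, and $\mathbb E\exp(e_{tk}^2/K^2)\le2$ for a fixed $K\ge2$.

**Assumption 2.** We have $\alpha\le0.01$, $\log(en/\alpha)\le p$, $\max(a,b)\le c_0p$ for a small absolute constant $c_0$, and $m\ge\min(p,b^2)$.

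The bound on $\mu_j$ only fixes the word length. The condition on $m$ holds whenever $m\ge p$ or $b\le1$.

The data are read in pairs. Put $z_t=(x_{2t}-x_{2t-1})/\sqrt2$, which removes the unknown mean unless the pair straddles the change.

*Sketches.* We use the construction of Alon, Matias and Szegedy (1999) and Charikar, Chen and Farach-Colton (2002). For $k\le p$, split the coordinates into at most $k$ groups of size at most $g=\lceil p/k\rceil$. Multiply the coordinates by four-wise independent random signs, sum within groups, and divide by $\sqrt g$. Let $S_k$ be the stack of $2R$ independent copies of this map, divided by $\sqrt{2R}$, where $R=2400$. The mean and covariance *features with budget $k\le d_i$* are

$$\phi^{(1)}_t=S_kx_{2t},\qquad \phi^{(2)}_t=\operatorname{vec}\big(S_{\lceil\sqrt k\rceil}z_tz_t^\top S_{\lceil\sqrt k\rceil}^\top\big).$$

For each scale $w\in\{2,4,8,\dots\}$ with $w\le n$, cut the stream into blocks of $w$ pairs. Let $\bar\phi_l$ be the average over block $l$ of the feature $\phi^{(i)}$ with budget $m_i$. At the end of block $l\ge5$, raise an alarm if

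$$\langle\bar\phi_{l-1}-\bar\phi_{l-4},\ \bar\phi_l-\bar\phi_{l-3}\rangle>C_0\|\bar\phi_{l-1}-\bar\phi_{l-4}\|\sqrt{L_w/w},\tag{1}$$

where $C_0$ is a large constant. Rule (1) is used at all scales for $i=1$, and at scales $w\ge p$ for $i=2$.

*Buffers.* If $m\ge p$ and $w<p$, let $r$ be the largest power of two not exceeding $\min(w/2,m/p)$. Cut each block into groups of $r$ pairs. Let $\hat\Sigma_l$ and $\hat\Sigma_{l,j}$ be the averages of $z_tz_t^\top$ over block $l$ and over its $j$th group. Define

$$Q_l=\frac{2r}{w}\sum_{j\le w/(2r)}\langle\hat\Sigma_{l,2j-1},\hat\Sigma_{l,2j}\rangle,\qquad H_l=Q_l-Q_{l-3}-2\langle\hat\Sigma_{l-4,1},\hat\Sigma_l-\hat\Sigma_{l-3}\rangle.$$

Computing $H_l$ requires storing only $O(r)$ vectors. At scales with $L_w\le wr$, raise an alarm if

$$H_l>C_0\,p\sqrt{L_w/(wr)}.\tag{2}$$

Comparing a small stored sample with a long stream parallels the bipartite collision test of Diakonikolas et al. (2019).

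### 2.2 Optimality of the Proposed Detector

Define $\mathcal J=\mathcal J_1+\mathcal J_2$, where

$$\mathcal J_1(w)=wv_1m_1\min\{1,v_1w\},\qquad \mathcal J_2(w)=wv_2\min\{m_2,\ v_2(w+p)m_2,\ v_2wp^2\}.$$

Let $\mathcal D$ be the unique solution of $\mathcal J(w)=L_w$.

**Theorem 1.** *Under Assumptions 1 and 2, the proposed detector can be run with $Cm\Lambda^2$ bits. Its false alarm probability is at most $\alpha$. For every change in $\mathcal C(a,b)$ with $\min(\tau,n-\tau)\ge C\lceil\mathcal D\rceil$,*

$$\mathbb P(\tau<T\le\tau+C\lceil\mathcal D\rceil)\ge0.9.$$

Both lower bounds use the following prior. Let $q=\lfloor p/2\rfloor$. Under the null law $P^0$, the observations are $N(0,\mathrm{Id}/4)$. After the change, $x_t=(u_t,y_t)/2$, where

$$y_t=\beta+Bu_t+\sigma\varepsilon_t,\qquad \sigma^2=1-s_1-qs_2,\qquad s_i=C_1v_i.\tag{3}$$

Here $u_t$ and $\varepsilon_t$ are independent standard normal vectors in $\mathbb R^q$. If $p$ is odd, an independent null coordinate is appended. The entries of $\beta\in\mathbb R^q$ and $B\in\mathbb R^{q\times q}$ are independent centered normals with variances $s_1$ and $s_2$, respectively.

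For this change,

$$\|\delta\|^2=\|\beta\|^2/4,\qquad\|\Delta\|_F^2\ge\|B\|_F^2/8,\qquad\|\Sigma_1\|_{\rm op}\le(1+\|B\|_{\rm op})^2/4.$$

Take $C_1$ large and then $c_0$ small. Then $\sigma^2\ge1/2$. By the lower tail of the chi-squared law and Markov's inequality, the change lies in $\mathcal C(a,b)$ and satisfies Assumption 1 with prior probability at least $0.99$.

**Proposition 1.** *Suppose Assumption 2 holds. Let $\bar P$ be the law of the stream with a change at $\tau$ drawn from this prior. Let $Z$ consist of the seed and $x_1,\dots,x_\tau$. For every $m$-bit algorithm and every $1\le w\le n-\tau$,*

$$\mathrm{KL}\big(\bar P_{Z,W_{\tau+w}}\,\big\|\,P^0_{Z,W_{\tau+w}}\big)\le C\big\{\mathcal J(w)+\sqrt{\mathcal J(w)}\big\}.$$

**Theorem 2.** *Suppose Assumption 2 holds. Consider any $m$-bit detector with $P^0(T\le n)\le\alpha$. There is a Gaussian change in $\mathcal C(a,b)$, satisfying Assumption 1 and with $\tau\in[n/4,3n/4]$, for which*

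$$\mathbb P\{\tau<T\le\tau+c\min(\mathcal D,n)\}\le1/4.$$

**Remark 1.** With $L=L_{\mathcal D}$, the delay is $\mathcal D\asymp\min(\mathcal D_1,\mathcal D_2)$, where

$$\mathcal D_1=\frac pa\Big(\sqrt{\frac L{m_1}}+\frac L{m_1}\Big),\qquad
\mathcal D_2=\max\Big\{\frac{p\sqrt L}b,\ \frac{p^2L}{bm_2},\ \min\Big(\frac{p^2}b\sqrt{\frac L{m_2}},\ \frac{p^3L}{b^2m_2}\Big)\Big\}.$$

The inner minimum is the transition between sketches and buffers. The unconstrained covariance delay is $\mathcal D_\infty=p\sqrt L/b$, and $\mathcal D_2\asymp\mathcal D_\infty$ exactly when $m\gtrsim p\min(p,\mathcal D_\infty)$. Thus no rate-optimal detector can be much smaller than both a covariance matrix and a window of raw data.

**Remark 2.** For $m\ge p^2$, we have $\mathcal J(n)\to\infty$ if and only if $na/\sqrt p+nb/p\to\infty$. This is the signal condition of Cui et al. (2025, Theorem 2) when $\operatorname{tr}\Sigma_j^2\asymp p$.

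## 3 Changepoint Localization

### 3.1 Limitations of a Single Pass

With stored data, one estimates the direction of the change, projects on it, and scans (Wang and Samworth, 2018). In one pass, the observations near $\tau$ arrive before the direction is known, and even before a change is suspected.

Informally, the algorithm is blind for

$$\mathcal D_0=\min_{i=1,2}\frac1{v_i\sqrt{m_i}}$$

steps. To achieve resolution $h$, it must share its memory among $\mathcal D_0/h$ blocks. Each retained coordinate of a block carries information about $v_ih$, which suggests the requirement $v_ih\cdot mh/\mathcal D_0\gtrsim1$. This leads to the rate

$$\mathcal E=\min_{i=1,2}\max\Big\{\frac1{v_id_i},\ \sqrt{\frac{\mathcal D_0}{v_im}}\Big\}.\tag{4}$$

The obstacle to a proof is that later observations reveal the direction. An algorithm might use them to decide which parts of its memory to keep. We rule this out with an intermediate Gaussian variable that is much more informative than those observations, yet nearly independent of what was stored about the block.

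### 3.2 Proposed Estimator and Its Optimality

Let $i$ attain the minimum in (4). Put $h=\lceil\mathcal E\rceil$ and $k=\min\{d_i,\lceil1/(v_i\mathcal E)\rceil\}$, and use the feature $\phi=\phi^{(i)}$ with budget $k$.

1. Run the detector of Section 2 with $\alpha=0.01$.
2. Cut the stream into blocks of $h$ pairs. Keep the feature sums $\Phi_l$ of the latest $\lceil D/h\rceil+2$ blocks, where $D=C\Lambda\lceil\mathcal D_0\rceil$. Freeze them at the end of the block in which the alarm sounds.
3. Compute the feature averages $\hat\psi_0$ and $\hat\psi_1$ over the first and the last $\lceil C_2/v_i\rceil$ pairs of the stream, where $C_2$ is a large constant.
4. Give each frozen block the score $g_l=\langle\hat\psi_1-\hat\psi_0,\ \Phi_l-h(\hat\psi_0+\hat\psi_1)/2\rangle$. Return the boundary of a frozen block that maximizes the total score to its right. If there is no alarm, return $n$.

**Theorem 3.** *Under Assumptions 1 and 2 with $\alpha=0.01$, this estimator can be run with $Cm\Lambda^2$ bits. For every change in $\mathcal C(a,b)$ with $\min(\tau,n-\tau)\ge C\Lambda/v_i$,*

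$$\mathbb P(|\hat\tau-\tau|\le C\lceil\mathcal E\rceil)\ge0.8.$$

**Theorem 4.** *Suppose Assumption 2 holds and $\mathcal D_0\le n$. Suppose also that either $\mathcal E\ge Cp$, or $b=0$ and $\mathcal E\ge C$. For every $m$-bit estimator there is a Gaussian change in $\mathcal C(a,b)$, satisfying Assumption 1 and with $\tau\in[n/4,3n/4]$, for which*

$$\mathbb P(|\hat\tau-\tau|\ge c\,\mathcal E)\ge0.4.$$

**Remark 3.** Theorem 4 holds even if the pre-change law is known and the post-change parameters are revealed shortly after the change. A longer stream therefore does not help. A second pass does. Compute $\hat\psi_0,\hat\psi_1$ with budget $m_i$ in the first pass, and maximize the running score over the remaining blocks in the second. The proof of Theorem 3 then gives error $C\lceil1/(v_im_i)\rceil$.

## 4 Illustrations of the Rates

### 4.1 A Single Type of Change

Take $(d,\kappa)=(p,a)$ for a mean change, or $(d,\kappa)=(p^2,b)$ for a covariance change with $b\le c/p$. Up to logarithmic factors and rounding, the rates are as follows.

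| Memory | Optimal delay | Optimal one-pass error | Two-pass error (upper bound) |
|---|---|---|---|
| $m\le d$ | $d/(\kappa m^{1/2})$ | $d/(\kappa m^{3/4})$ | $d/(\kappa m)$ |
| $d\le m\le d^{3/2}$ | $\sqrt d/\kappa$ | $d^{3/4}/(\kappa m^{1/2})$ | $1/\kappa$ |
| $m\ge d^{3/2}$ | $\sqrt d/\kappa$ | $1/\kappa$ | $1/\kappa$ |

Matching offline localization in one pass thus takes memory $p^{3/2}$ for a mean and $p^3$ for a weak covariance change.

### 4.2 Simultaneous Changes

With unlimited memory, $\mathcal E=1/\max(a,b)$, so a joint change is localized at the better of the two individual rates. With limited memory it can be localized strictly faster. Take $m\asymp p^{7/5}$, $a=c/p$, $b=ap^{9/10}$ and $n$ a large power of $p$. Then

$$\mathcal E\asymp p^{1/20}/a\ \text{ on both }\mathcal C(a,0)\text{ and }\mathcal C(0,b),\qquad \mathcal E\asymp1/a\ \text{ on }\mathcal C(a,b).$$

Here the covariance change raises the alarm early enough for the mean change to date the break.

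## 5 Conclusion

We have characterized how memory limits the detection and localization of dense changes in mean and covariance. Three questions remain.

First, our bounds differ by a factor $\Lambda^2$ in memory, and we exclude the corner $m<\min(p,b^2)$. Second, for $b>0$ we prove optimality of $\mathcal E$ only when $\mathcal E\ge Cp$. Below this level raw observations are cheaper to store than block sums, and we expect a different rate. The estimator, unlike the detector, also uses $(a,b)$ as input. Third, we have not treated sparse changes or temporal dependence.

# Supplementary Material

## S.1 Proof of Main Results

The ratio $\mathcal J(w)/w$ is nondecreasing. Moreover,

$$\mathcal J_i(w)\ge wv_im_i\min(1,v_iw),\tag{S.1}$$

and the reverse inequality holds up to a factor $2$ if $i=1$ or $w\ge p$. Evaluating (4) at the index that attains $\mathcal D_0$ gives

$$\mathcal E\le\mathcal D_0\le1/v_i\qquad(i=1,2).\tag{S.2}$$

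The upper bounds are first proved in exact arithmetic. Section S.4 counts the bits.

### S.1.1 Proof of Theorem 1

*False alarms.* Under $\mathbb H_0$, condition on the signs and on the first factor in (1), and apply Lemma S.1(2). For $i=2$, use $L_w\le p\le w$. For rule (2), apply Lemma S.2 with $\Delta=0$.

If $C_0$ is large, each comparison raises an alarm with probability at most $e^{-3L_w}$. The total probability is at most

$$\sum_w\frac{3n}{2w}\Big(\frac{\alpha w}{en}\Big)^3\le\frac\alpha2.$$

*Delay.* Let $A$ be a large constant. Choose a scale $w$ with $A\lceil\mathcal D\rceil\le w<2A\lceil\mathcal D\rceil$, so that $\mathcal J(w)\ge AL_w$. Let block $l-2$ contain observation $\tau+1$. Blocks $l-4$ and $l-3$ are then pre-change, and blocks $l-1$ and $l$ are post-change. Block $l$ ends by time $\tau+6w$. Choose $i$ with $\mathcal J_i(w)\ge AL_w/2$.

Suppose first that $i=1$ or $w\ge p$. With probability $0.99$, the signs give $\gamma\ge cv_im_i$ in Lemma S.1. The reverse form of (S.1) then gives

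$$\min(w\gamma,\ w^2\gamma^2/m_i)\ge cAL_w.$$

The two factors in (1) are independent, with a common mean of squared norm $\gamma$. Their dimension is at most $Cm_i$, and their covariance matrices have operator norm at most $C/w$. Hence the left side of (1) has mean $\gamma$ and variance at most

$$C(\gamma/w+m_i/w^2)\le C\gamma^2/A.$$

The right side has second moment at most $C(\gamma+m_i/w)L_w/w\le C\gamma^2/A$. With probability $0.95$, the left side exceeds $\gamma/2$ and the right side is below $\gamma/4$.

Suppose next that $i=2$ and $w<p$. Then

$$\mathcal J_2(w)\le2wb^2p^{-2}\min(m/p,\,w).$$

If $m<p$, then $b^2\le m$ and this bound is at most $2$, which is impossible. So $m\ge p$ and $wrb^2/p^2\ge AL_w/16$. Since $b,w\le p$, it follows that $wr\ge L_w$ and $br\ge A/16$.

The term $\langle\hat\Sigma_{l-4,1}-\Sigma_0,\Delta\rangle$ is centered with variance at most $C\|\Delta\|_F^2/r\le C\|\Delta\|_F^4/A$. Lemma S.2 now shows that $H_l\ge\|\Delta\|_F^2/2$ with probability $0.95$. The threshold in (2) is at most $\|\Delta\|_F^2/4$.

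In both cases, an alarm at or before $\tau$ has probability at most $\alpha$. This proves the claim. ∎

### S.1.2 Proof of Proposition 1

We track the divergence one observation at a time, following the ideas of Diakonikolas et al. (2019) and Acharya et al. (2022). Condition on $Z$ throughout. Let $D_t$ be the divergence between the two laws of $W_t$, so that $D_\tau=0$.

Under $P^0$, $x_t$ is independent of $W_{t-1}$. Data processing and the chain rule give

$$D_t\le D_{t-1}+\mathrm{KL}(\bar P_{x_t}\|P^0_{x_t})+I(x_t;W_{t-1}).\tag{S.3}$$

Here and below, information is computed under $\bar P$. Write $W=W_{t-1}$ and $(u,y)=(u_t,y_t)$. Let $U$ be the matrix whose rows are the earlier post-change vectors $u_s$.

*The marginal term.* Given $u$, the vector $y$ is $N(0,\rho\,\mathrm{Id})$ with $\rho=1+s_2(\|u\|^2-q)\ge1/2$. Therefore

$$\mathrm{KL}(\bar P_{x_t}\|P^0_{x_t})=\tfrac q2\,\mathbb E(\rho-1-\log\rho)\le\tfrac q2\,\mathbb E(\rho-1)^2=q^2s_2^2.$$

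*Separating the two signals.* Write $y=Y_1+Y_2$, where $Y_1=\beta+\varepsilon'$ and $Y_2=Bu+\varepsilon''$ have independent noises of variance $\sigma^2/2\ge1/4$. The vector $u$ is independent of $(W,\beta,B)$. Also, $(\beta,Y_1)$ is independent of $(B,u,Y_2)$. Hence

$$I(x_t;W)\le I(Y_1,Y_2;W\mid u)\le I(Y_1;W\mid B)+I(Y_2;W\mid u,\beta).$$

*The mean term.* Lemma S.3 gives $I(Y_1;W\mid B)\le4s_1\min\{I(\beta;W\mid B),q\}$. Lemmas S.3 and S.4 give

$$I(\beta;W\mid B)\le I(\beta;W\mid B,U)\le\min\{m,\ 4s_1w\min(m,q)\}.$$

Thus $I(Y_1;W\mid B)\le C\mathcal J_1(w)/w$.

*The covariance term.* Put $\omega=u/\|u\|$, which is independent of $\|u\|$. Given $u$, $Y_2$ is a rescaled noisy copy of $B\omega$ with ratio at most $4s_2\|u\|^2$, in the sense of Section S.2. Lemma S.3 gives

$$I(Y_2;W\mid u,\beta)\le4s_2q\min\{I(B\omega;W\mid\omega,\beta),\ q\}.$$

Let $O=(\omega_1,\dots,\omega_q)$ be an independent Haar orthogonal matrix. Given $O$, the vectors $B\omega_j$ are independent, so

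$$q\,I(B\omega;W\mid\omega,\beta)=\sum_jI(B\omega_j;W\mid O,\beta)\le I(B;W\mid\beta).$$

We bound $I(B;W\mid\beta)\le I(B;W\mid\beta,U)$ in three ways.

- It is at most $m$.
- By Lemmas S.3 and S.4, it is at most $4s_2m\,\mathbb E\|U\|_{\rm op}^2\le Cs_2(w+p)m$.
- Replacing $W$ by all the earlier data bounds it by $\frac q2\mathbb E\log\det(\mathrm{Id}+s_2U^\top U/\sigma^2)\le s_2q^2w$.

Together these give $I(Y_2;W\mid u,\beta)\le C\mathcal J_2(w)/w$.

*Summation.* Summing (S.3) gives $D_{\tau+w}\le C\{\mathcal J(w)+wv_2^2p^2\}$. If $m\ge p$, then $wv_2^2p^2\le\mathcal J_2(w)$, because $b\le p$. If $m<p$, then $b\le\sqrt m$, and (S.1) gives

$$wv_2^2p^2\le wv_2\sqrt m\le\mathcal J_2(w)+\sqrt{\mathcal J_2(w)}.\qquad∎$$

### S.1.3 Proof of Theorem 2

Put $w=\lfloor c\min(\mathcal D,n)\rfloor$ with $c\le1/12$. We may assume $w\ge1$. Then $\mathcal J(w)\le cL_w$ and $L_w\ge8$.

As in Lai (1998), we select a window in which false alarms are rare. The interval $[n/4,3n/4]$ contains at least $n/(4w)$ disjoint windows of length $w$. For one of them, the event $F=\{\tau<T\le\tau+w\}$ satisfies

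$$P^0(F)\le4\alpha w/n\le e^{-L_w/2}.$$

This event is determined by $(Z,W_{\tau+w})$. Data processing and Proposition 1 give

$$\bar P(F)\le\frac{C(c+\sqrt c)L_w+\log2}{L_w/2}\le0.2$$

when $c$ is small. The admissible changes have prior mass at least $0.99$, so one of them gives $F$ probability at most $1/4$. ∎

### S.1.4 Proof of Theorem 3

*Storage.* By (S.2), $k\le2/(v_i\mathcal E)$, and at most $C\Lambda\mathcal D_0/\mathcal E$ blocks are kept. By (4), they occupy at most

$$C\Lambda\mathcal D_0/(v_i\mathcal E^2)\le C\Lambda m$$

numbers.

*The alarm.* By (S.1), $\mathcal J(\mathcal D_0)\ge1$, so $\mathcal D\le\Lambda\lceil\mathcal D_0\rceil$. Theorem 1 gives $\tau<T\le\tau+D$ with probability $0.9$. On this event, the block $l^*$ containing observation $\tau+1$ is among the frozen blocks.

*The scores.* We have $v_ik\ge1/\mathcal E$. With probability $0.99$, Lemma S.1 therefore gives $\gamma\ge cv_ik\ge c/h$. For $j=0,1$,

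$$\mathbb E\|\hat\psi_j-\psi_j\|^2\le Ckv_i/C_2\le C\gamma/C_2.$$

So both errors $\|\hat\psi_j-\psi_j\|$ are at most $\sqrt\gamma/10$ with probability $0.98$.

Condition on the signs and on such $\hat\psi_0,\hat\psi_1$. Consider all blocks within $\lceil D/h\rceil+2$ of $l^*$, whether or not they are frozen. By the condition on $\tau$, they are disjoint from the pairs used in Step 3. Their scores are therefore independent. For $l\ne l^*$, the score has variance at most $Ch\gamma$ and mean

$$\mathbb Eg_l=\tfrac h2\big(\|\psi_j-\hat\psi_0\|^2-\|\psi_j-\hat\psi_1\|^2\big),$$

where $j$ is the regime of block $l$. This mean is at most $-0.4h\gamma$ for $l<l^*$ and at least $0.4h\gamma$ for $l>l^*$.

By the Hájek–Rényi inequality, outside an event of probability $C/(k_0h\gamma)\le C/k_0$,

$$\sum_{l=l^*-s}^{l^*-1}g_l\le-0.2sh\gamma\qquad\text{and}\qquad\sum_{l=l^*+1}^{l^*+s}g_l\ge0.2sh\gamma$$

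for all $s\ge k_0$ in this range. Every boundary at least $k_0$ blocks from $l^*$ is then beaten by an endpoint of $l^*$. This event does not involve $T$, so it applies to whichever blocks are frozen. Taking $k_0$ to be a large constant completes the proof. ∎

### S.1.5 Proof of Theorem 4

Let $\epsilon$ be a small constant, and put

$$h=\lfloor\epsilon^2\mathcal E\rfloor,\qquad G=\lfloor\epsilon\mathcal D_0/h\rfloor,\qquad N=Gh.$$

The hypotheses give $h\ge1$, and $h\ge p$ if $b>0$. By (S.2), $G\ge2$ and $\epsilon\mathcal D_0/2\le N\le\epsilon\mathcal D_0$. Consequently,

$$v_iN\sqrt{m_i}\le\epsilon,\qquad\mathcal J(N)\le C\epsilon^2.\tag{S.4}$$

Write $\theta=(\theta_1,\theta_2)=(\beta,B)$, omitting a component if its $v_i$ is zero. The constants below do not depend on $\epsilon$.

**Step 1: a block that is almost forgotten under the null.** Put $t_j=\lceil n/4\rceil+jh$ for $0\le j\le G$, and $W=W_{t_G}$. Let $Z_j$ consist of the seed and $x_1,\dots,x_{t_j}$. Under $P^0$, the chain rule gives

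$$\sum_{j=1}^GI(Z_j;W\mid Z_{j-1})\le m.$$

Fix $j$ whose term is at most $m/G$. Write $Z=Z_{j-1}$ and $V=W_{t_j}$. Let $X$ and $F$ be the observations in $(t_{j-1},t_j]$ and $(t_j,t_G]$, respectively. Define

$$\ell=\log\frac{P^0(W\mid Z,V)}{P^0(W\mid Z)},\qquad\ell_0=100(m/G+1).$$

Under $P^0$, we have $\mathbb E\ell\le m/G$ and $\mathbb E\ell_-\le\mathbb Ee^{-\ell}\le1$. Hence $P^0(\ell>\ell_0)\le0.01$. Set $W^*=W$ if $\ell\le\ell_0$, and $W^*=\dagger$, a new symbol, otherwise.

**Step 2: a Gaussian coupling.** Let $\bar P$ and $\bar P'$ be the joint laws of $\theta$ and the stream when $\tau=t_{j-1}$ and $\tau=t_j$, respectively.

If $b>0$, let $\Omega$ be the event that the matrices of $u$-vectors in $X$ and $F$ have squared operator norms at most $36h$ and $36N$. If $b=0$, let $\Omega$ be the sure event. In either case, $\Omega$ is independent of $(Z,\theta)$. By the Gaussian norm bound in Section S.2, it has probability at least $0.999$ under each law. Let $P$ and $P'$ be $\bar P$ and $\bar P'$ conditioned on $\Omega$.

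Apply Proposition 1 to the $2m$-bit algorithm that also retains $V$. With (S.4), this gives $\mathrm{KL}(\bar P_{Z,V,W}\|P^0_{Z,V,W})\le C\epsilon$. Pinsker's inequality and the bound $P\le\bar P/0.999$ yield

$$\mathrm{TV}(P_{Z,V,W},P^0_{Z,V,W})\le0.001+C\sqrt\epsilon,\qquad\mathrm{KL}(P_{Z,V,W}\|P^0_{Z,V,W})\le C.\tag{S.5}$$

For the second bound, put $f=d\bar P_{Z,V,W}/dP^0_{Z,V,W}$ and use $\bar{\mathbb E}(\log f)_+\le\bar{\mathbb E}\log f+1$.

Now introduce, with independent isotropic Gaussian noises,

$$\xi=\theta+N\Big(0,\frac1{144h}\Big),\qquad\eta=\theta+N\Big(0,\frac1{144GN}\Big),\qquad\zeta=\eta+N\Big(0,\frac{1-1/G}{144N}\Big).$$

The total noise variance of $\zeta$ is $1/(144N)$. By Lemma S.4, under $P$ we may generate $X$ from $\xi$ and $F$ from $\zeta$, using independent extra randomness. Under $P'$, we generate $F$ in the same way, and $X$ is independent of $(\theta,\eta,\zeta)$.

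In particular, under both laws $W^*$ is generated from $(Z,V,\eta)$ by the same kernel, using randomness independent of $(\theta,\xi,X)$.

**Step 3: three information bounds under $P$.** We claim that

$$I(V;W^*\mid Z)\le C(m/G+1),\tag{S.6}$$

$$I(\eta;V\mid Z)\le C\epsilon^2,\tag{S.7}$$

$$I(\eta;V,W\mid Z)\le C(m/G+\sqrt m).\tag{S.8}$$

For (S.6), let $R(\cdot\mid Z)$ be the equal mixture of $P^0_{W\mid Z}$ and the point mass at $\dagger$. By construction, $P^0(W^*\mid Z,V)\le2e^{\ell_0}R(W^*\mid Z)$. Therefore

$$I(V;W^*\mid Z)\le\mathbb E\log\frac{P(W^*\mid Z,V)}{R(W^*\mid Z)}\le\mathrm{KL}(P_{Z,V,W}\|P^0_{Z,V,W})+\ell_0+\log2.$$

Now (S.5) gives (S.6).

For (S.7), corresponding coordinates of $\eta_i$ and $\xi_i$ have squared correlation at most

$$(144s_ih)(144s_iGN)=(144s_iN)^2\le1/2.$$

So $\xi_i$ is a rescaled noisy copy of $\eta_i$ with ratio at most $C(v_iN)^2$. The components $\eta_1$ and $\eta_2$ are independent, and $V$ is generated from $(Z,\xi)$. Lemma S.3 and (S.4) give

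$$I(\eta;V\mid Z)\le\sum_iI(\eta_i;V\mid Z,\eta_{3-i})\le C\sum_i(v_iN)^2m_i\le C\epsilon^2.$$

For (S.8), $\zeta_i$ is a noisy copy of $\eta_i$ with ratio at most $2(144s_iN+1/G)$. Given $\eta_i$, the variables $\xi_i$ and $\zeta_i$ are independent. Together they are therefore equivalent to one noisy copy whose ratio is the sum of the two ratios. This sum is at most $C(v_iN+1/G)$.

The pair $(V,W)$ has $2m$ bits and is generated from $(Z,\xi,\zeta)$. The same argument as before gives the bound $C\sum_i(v_iN+1/G)m_i$. By (S.4), this proves (S.8).

**Step 4: the final state carries little information on $\theta$ beyond $\eta$.** Given $(Z,\eta)$, the components $\theta_1$ and $\theta_2$ are independent isotropic Gaussians with variances at most $s_1$ and $s_2$. Given also $\theta_{3-i}$, the variable $W^*$ depends on $\theta_i$ only through $\xi_i$. This is a noisy copy of $\theta_i$ with ratio at most $144s_ih$. Lemma S.3 yields

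$$I(\theta;W^*\mid Z,\eta)\le C\sum_iv_ih\min\{I(\xi_i;W^*\mid Z,\eta,\theta_{3-i}),\ d_i\}.$$

By the last observation in Step 2,

$$I(\xi_i;W^*\mid Z,\eta,\theta_{3-i})\le I(V,\eta;W^*\mid Z)\le I(V;W^*\mid Z)+I(\eta;V,W\mid Z).$$

Thus (S.6) and (S.8) give

$$I(\theta;W^*\mid Z,\eta)\le C\sum_iv_ih\min\{m/G+\sqrt m,\ d_i\}.$$

For each $i$, definition (4) gives $\mathcal E\le1/(v_id_i)$ or $\mathcal E^2\le\mathcal D_0/(v_im)$. In the first case, $v_ihd_i\le\epsilon^2$. In the second,

$$\frac{v_ihm}G=\frac{v_ih^2m}N\le2\epsilon^3,\qquad v_ih\sqrt m\le\epsilon^2\sqrt{v_i\mathcal D_0}\le\epsilon^2.$$

Hence

$$I(\theta;W^*\mid Z,\eta)\le C\epsilon^2.\tag{S.9}$$

**Step 5: the two locations cannot be distinguished.** The law of $(Z,\theta,\eta)$ is the same under $P$ and $P'$. Under $P'$, $W^*$ is independent of $\theta$ given $(Z,\eta)$, and $V$ is independent of $\eta$ given $Z$. Using Pinsker's inequality twice, together with the common kernel from Step 2, we obtain

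$$
\begin{aligned}
\mathrm{TV}(P_{Z,\theta,W^*},P'_{Z,\theta,W^*})
&\le\sqrt{I(\theta;W^*\mid Z,\eta)/2}+\mathbb E\,\mathrm{TV}(P_{V\mid Z,\eta},P'_{V\mid Z})\\
&\le\sqrt{I(\theta;W^*\mid Z,\eta)/2}+\sqrt{I(\eta;V\mid Z)/2}+\mathrm{TV}(P_{Z,V},P'_{Z,V}).
\end{aligned}
$$

Since $\bar P'_{Z,V}=P^0_{Z,V}$, the bounds (S.5), (S.7) and (S.9) show that this is at most $0.002+C\sqrt\epsilon$.

Replacing $W^*$ by $W$ costs at most $P(W^*=\dagger)\le0.011+C\sqrt\epsilon$. Removing the conditioning on $\Omega$ costs at most $0.002$. For small $\epsilon$, we conclude that

$$\mathrm{TV}(\bar P_{Z,\theta,W},\bar P'_{Z,\theta,W})\le0.1.$$

Given $(Z,\theta,W)$, the estimator $\hat\tau$ has the same law under both hypotheses. It cannot be at distance less than $h/2$ from both $t_{j-1}$ and $t_j$. Under one of the two hypotheses, its error is therefore at least $h/2\ge\epsilon^2\mathcal E/4$ with probability at least $0.45$. Discarding the inadmissible changes, which have prior mass at most $0.01$, completes the proof. ∎

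## S.2 Auxiliary Lemmas

We use four published inequalities.

- **Hanson–Wright** (Rudelson and Vershynin, 2013). Let $e$ have independent centered entries with sub-Gaussian norm at most $CK$. Then $|e^\top Ae-\mathbb Ee^\top Ae|\le C(\|A\|_F\sqrt\lambda+\|A\|_{\rm op}\lambda)$ with probability at least $1-2e^{-\lambda}$.
- **Matrix norms** (Vershynin, 2018, Theorem 4.4.5). An $r\times p$ matrix with such entries has operator norm at most $C(\sqrt r+\sqrt p+\sqrt\lambda)$ with probability at least $1-2e^{-\lambda}$. For standard normal entries, the bound $\sqrt r+\sqrt p+\sqrt{2\lambda}$ holds with probability at least $1-e^{-\lambda}$ (Davidson and Szarek, 2001).
- **Entropy power** (Lieb, 1978). For independent random vectors $X,Y$ with finite second moments and $\lambda\in[0,1]$, differential entropy satisfies $\mathsf h(\sqrt\lambda X+\sqrt{1-\lambda}\,Y)\ge\lambda\mathsf h(X)+(1-\lambda)\mathsf h(Y)$.
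- **Hájek–Rényi** (1955). Let $\Xi_s$ be the partial sums of independent centered variables with variances at most $\nu$. Then $\mathbb P(\max_{s\ge k}|\Xi_s|/s\ge x)\le2\nu/(kx^2)$.

**Lemma S.1.** *Let $\phi=\phi^{(i)}$ have budget $k$, so that its dimension is at most $Ck$. Let $\psi_0,\psi_1$ be its pre- and post-change expectations given the signs, and put $\gamma=\|\psi_1-\psi_0\|^2$.*

1. *For every change in $\mathcal C(a,b)$, $\gamma\ge cv_ik$ with probability at least $0.99$ over the signs.*
2. *Fix the signs and a vector $A$. Within either regime, $\operatorname{Var}\langle A,\phi_t\rangle\le C\|A\|^2$. The average $\bar\phi$ of $w$ features satisfies, with probability at least $1-2e^{-\lambda}$,*
$$|\langle A,\bar\phi-\mathbb E\bar\phi\rangle|\le C\|A\|\big(\sqrt{\lambda/w}+\mathbf 1_{\{i=2\}}\lambda/w\big).$$

**Lemma S.2.** *Suppose $w<p$ and $L_w\le wr$. Suppose blocks $l-4$ and $l-3$ lie in regime $0$ and block $l$ lies in regime $1$, where the two regimes may coincide. With probability at least $1-e^{-3L_w}$,*

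$$\big|H_l-\|\Delta\|_F^2+2\langle\hat\Sigma_{l-4,1}-\Sigma_0,\Delta\rangle\big|\le Cp\sqrt{L_w/(wr)}.$$

Let $\vartheta\in\mathbb R^d$ be Gaussian with covariance $s\,\mathrm{Id}$. We call $\chi$ a *noisy copy of $\vartheta$ with ratio $\varsigma$* if $\chi-\vartheta$ is independent of $\vartheta$ and is $N(0,(s/\varsigma)\mathrm{Id})$. The next lemma is the Gaussian strong data processing inequality (see Erkip and Cover, 1998).

**Lemma S.3.** *Let $M$ take finitely many values. If $M$ depends on $\vartheta$ only through $\chi$, then*

$$I(\vartheta;M)\le\varsigma\min\{I(\chi;M),\,d/2\}.$$

*The same holds with the roles of $\vartheta$ and $\chi$ exchanged.*

**Lemma S.4.** *Consider at most $w$ observations from (3), and let $U$ have rows $u_t^\top$. Let $\tilde\beta$ and $\tilde B$ equal $\beta$ and $B$ plus independent isotropic Gaussian noises with variances $\nu_1$ and $\nu_2$. Suppose $\nu_1w\le1/4$ and $\nu_2\|U\|_{\rm op}^2\le1/4$. Then, given $U$, the responses $y_t$ can be generated from $(\tilde\beta,\tilde B)$ and independent randomness. A component that is known or absent may be given noise variance zero.*

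## S.3 Proof of Lemmas

**Proof of Lemma S.1.** Let $S^\circ$ be one copy of the signed grouping map. Its rows are orthogonal with norm at most one, so $\|S_k\|_{\rm op}\le1$. For a fixed matrix $M$ with rows $M_j$ and signs $\iota_j$,

$$\|S^\circ M\|_F^2=g^{-1}\sum_{j,j'\text{ in the same group}}\iota_j\iota_{j'}\langle M_j,M_{j'}\rangle.$$

This has mean $\|M\|_F^2/g$ and variance at most twice the squared mean. An average of $R$ copies is thus at least half its mean, except with probability $8/R$.

Write $S_k=2^{-1/2}\binom{S'}{S''}$, where $S'$ and $S''$ are independent normalized stacks of $R$ copies. Apply the preceding bound to $S'\delta$, to $S'\Delta$, and then conditionally to $S''(S'\Delta)^\top$. With probability at least $1-24/R=0.99$,

$$\|S_k\delta\|^2\ge\frac{\|\delta\|^2}{4g},\qquad\|S_k\Delta S_k^\top\|_F^2\ge\frac14\|S'\Delta S''^\top\|_F^2\ge\frac{\|\Delta\|_F^2}{16g^2}.$$

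Since $g\le2p/k$, part (1) follows, using $\lceil\sqrt k\rceil$ in place of $k$ when $i=2$.

For part (2) with $i=1$, the centered sum is a linear form in independent sub-Gaussian variables. For $i=2$, write $z_t=\Gamma_j(e_{2t}-e_{2t-1})/\sqrt2$ and apply Hanson–Wright to a block-diagonal matrix. Multiplication by $S_k$ or $\Gamma_j$ increases neither matrix norm. The variance bound follows by integrating the tail. ∎

**Proof of Lemma S.2.** Apply the matrix norm bound with $\lambda=6p$ to each group in the three blocks. With probability at least $1-e^{-4p}$, every group matrix has operator norm at most $Cp/r$. Having rank at most $r$, it then has squared Frobenius norm at most $Cp^2/r$. The matrices $\Sigma_0$ and $\Sigma_1$ satisfy the same two bounds.

For any fixed matrices $A_t$ satisfying these bounds, and any set of at most $w$ pairs, Hanson–Wright gives

$$\Big|\frac1w\sum_t(z_t^\top A_tz_t-\mathbb Ez_t^\top A_tz_t)\Big|\le C\Big(p\sqrt{\frac{L_w}{wr}}+\frac{pL_w}{wr}\Big)\le Cp\sqrt{\frac{L_w}{wr}}\tag{S.10}$$

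with probability at least $1-2e^{-5L_w}$. For a block with covariance $\Sigma$,

$$Q_l-\operatorname{tr}\Sigma^2=\frac{2r}w\sum_j\langle\hat\Sigma_{l,2j-1},\hat\Sigma_{l,2j}-\Sigma\rangle+\frac{2r}w\sum_j\langle\Sigma,\hat\Sigma_{l,2j-1}-\Sigma\rangle.$$

Apply (S.10) to the first sum conditionally on the odd groups, and to the second sum directly. Treat $Q_{l-3}$ in the same way. Conditionally on block $l-4$, apply (S.10) to $\langle\hat\Sigma_{l-4,1},\hat\Sigma_l-\Sigma_1\rangle$ and $\langle\hat\Sigma_{l-4,1},\hat\Sigma_{l-3}-\Sigma_0\rangle$.

The claim now follows from the identity

$$\operatorname{tr}\Sigma_1^2-\operatorname{tr}\Sigma_0^2-2\langle\Sigma_0,\Delta\rangle=\|\Delta\|_F^2.$$

The total failure probability is at most $12e^{-5L_w}+e^{-4p}\le e^{-3L_w}$. ∎

**Proof of Lemma S.3.** Standardize both vectors. Then $\vartheta=\sqrt\lambda\,\chi+\sqrt{1-\lambda}\,\varepsilon$, where $\lambda=\varsigma/(1+\varsigma)$ and $\varepsilon$ is standard normal and independent of $(\chi,M)$. The entropy power inequality, applied conditionally on $M$, gives

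$$\mathsf h(\vartheta\mid M)\ge\lambda\mathsf h(\chi\mid M)+(1-\lambda)\mathsf h(\varepsilon).$$

The three unconditional entropies are equal, so $I(\vartheta;M)\le\lambda I(\chi;M)$. Also,

$$I(\vartheta;M)\le I(\vartheta;\chi)=\tfrac d2\log(1+\varsigma)\le\varsigma d/2.$$

The standardized pair is symmetric, which gives the last statement. ∎

**Proof of Lemma S.4.** Let $E$ be an independent standard Gaussian matrix, and form

$$\mathbf 1\tilde\beta^\top+U\tilde B^\top+(\sigma^2\mathrm{Id}-\nu_1\mathbf 1\mathbf 1^\top-\nu_2UU^\top)^{1/2}E.$$

The square root exists because $\sigma^2\ge1/2$. Given $(\beta,B,U)$, this matrix has mean $\mathbf 1\beta^\top+UB^\top$ and independent Gaussian entries of variance $\sigma^2$. It therefore has the law of the response matrix. ∎

## S.4 Efficient Computation

At each scale, rule (1) keeps five block sums of dimension $O(m)$. Rule (2) keeps the first group of each of the last five blocks, the current odd group, and $O(1)$ running sums of squared inner products. This takes $O(rp)=O(m)$ numbers. Four-wise independent signs need $O(\log p)$ bits. The detector thus stores $O(m\log n)$ numbers, and Section S.1.4 adds $O(m\Lambda)$ numbers for the estimator.

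Outside an event of probability $\alpha/2$, all coordinates of all observations are at most $Cnp/\alpha$ in absolute value. Clip them at this level. Each statistic is a polynomial of degree at most four in the data, or the norm of a vector of such polynomials. The coefficients and the numbers of terms are polynomial in $np$. Words of $O(\Lambda)$ bits therefore suffice to compute every statistic and threshold to within $c/n$.

Raise each alarm threshold by $1/n$. Rounding then cannot create a false alarm. The margins $\gamma/4$ and $\|\Delta\|_F^2/4$ in Section S.1.1 exceed $2/n$, and the margin $0.2sh\gamma$ in Section S.1.4 is bounded below by a constant. The power and localization guarantees are thus unaffected, and the stated probabilities leave room for the clipping event. Both procedures use $O(m\Lambda^2)$ bits. ∎
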